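\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\pr}{pr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}

\title[The possible finitely generated Hausdorff spectra]{The possible finitely generated Hausdorff spectra of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For every prime $p$, we determine the sets that occur as the finitely generated Hausdorff spectrum of a finitely generated pro-$p$ group: they are the Suslin subsets of $[0,1]$ that contain $0$ and~$1$. Each such set is realised by the $2$-generated subgroups of a $2$-generated soluble group, simultaneously for the $p$-power series, the iterated $p$-power series, the lower $p$-series, the Frattini series and the dimension subgroup series. In particular, a problem of de las Heras and Thillaisundaram has a positive answer for all primes and all five series. For the full interval $[0,1]$, we can also arrange that the dimensions are given by proper limits.
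\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $G$ be an infinite finitely generated pro-$p$ group. A \emph{filtration series} $\mathcal{S}$ of $G$ is a chain $G=S_0\ge S_1\ge\cdots$ of open normal subgroups with trivial intersection. It turns $G$ into a metric space, in which the cosets of $S_n$ are the balls of radius $|G:S_n|^{-1}$. Barnea and Shalev~\cite{BaSh97}, building on work of Abercrombie~\cite{Ab94}, showed that the Hausdorff dimension of a closed subgroup $K$ in this metric is
\[
\hdim_G^{\mathcal{S}}(K)=\varliminf_{n\to\infty}\frac{\log|KS_n:S_n|}{\log|G:S_n|}.
\]
If the lower limit is a limit, then $K$ is said to have \emph{strong} Hausdorff dimension.

The dimension can change with the series (see~\cite{KTZR}), and one is mainly interested in the five \emph{standard} series:
\begin{enumerate}
\item[$\bullet$] the \emph{$p$-power series} $\mathcal{P}$, with terms $G^{p^n}=\langle g^{p^n}\mid g\in G\rangle$;
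\item[$\bullet$] the \emph{iterated $p$-power series} $\mathcal{I}$, with $I_0(G)=G$ and $I_{n+1}(G)=I_n(G)^p$;
\item[$\bullet$] the \emph{lower $p$-series} $\mathcal{L}$, with $P_0(G)=G$ and $P_{n+1}(G)=P_n(G)^p[P_n(G),G]$;
\item[$\bullet$] the \emph{Frattini series} $\mathcal{F}$, with $\Phi_0(G)=G$ and $\Phi_{n+1}(G)=\Phi(\Phi_n(G))$;
\item[$\bullet$] the \emph{dimension subgroup series} $\mathcal{D}$, with terms $S_n=D_{n+1}(G)$, where
\[
D_n(G)=\prod_{ip^j\ge n}\gamma_i(G)^{p^j};
\]
see~\cite[Ch.~11]{DDMS} for the equivalent descriptions.
\end{enumerate}
The \emph{finitely generated Hausdorff spectrum} of $G$ is the set
\[
\hspec_{\mathrm{fg}}^{\mathcal{S}}(G)=\{\hdim_G^{\mathcal{S}}(K)\mid K\le G\text{ closed and finitely generated}\}.
\]
We write $\hspec_b^{\mathcal{S}}(G)$ for the subset arising from subgroups with at most $b$ generators.

Shalev~\cite[Prob.~17]{Sh00} asked whether this spectrum can be uncountable, and whether it can contain irrational numbers or intervals. Ab\'ert and Vir\'ag~\cite{AbVi05} obtained all of $[0,1]$ from $3$-generated subgroups of the group of $p$-adic automorphisms of a rooted tree, but there the ambient group is not finitely generated. De las Heras and Thillaisundaram~\cite{HT2} considered the $2$-generated pro-$p$ groups $\mathfrak{G}(p)$ that were introduced in~\cite{HK,HT1}. They proved that
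\[
\hspec_{\mathrm{fg}}^{\mathcal{S}}(\mathfrak{G}(p))=\{d^2/p^{2l}\mid l\in\N,\ 0\le d\le p^l\}
\]
for the five standard series and for a sixth series $\mathcal{M}$, which we recall in Section~\ref{sec:group}. They asked in \cite[Prob.~1.2]{HT2} for a finitely generated pro-$p$ group whose finitely generated spectrum is uncountable with respect to one or several of the standard series.

Fari\~na-Asategui, Garaialde Oca\~na and Uria-Albizuri~\cite{FGU} then answered Shalev's question: the closure of a finitely generated regular branch group has finitely generated spectrum $[0,1]$ with respect to the level stabilisers; see~\cite{FM} for further groups acting on trees. They also showed that the closure of the first Grigorchuk group, a pro-$2$ group, has $\hspec_b^{\mathcal{L}}=\hspec_b^{\mathcal{D}}=[0,1]$ for some~$b$. To our knowledge, the problem from~\cite{HT2} has remained open for odd primes, and for the series $\mathcal{P}$, $\mathcal{I}$ and $\mathcal{F}$. In another direction, de las Heras, Klopsch and Thillaisundaram~\cite{HKT} realised every finite set $\{0,1\}\subseteq X\subseteq[0,1]$ as an ordinary Hausdorff spectrum, using a filtration series designed for~$X$.

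In this paper we find all possible finitely generated spectra, and we show that the quotients of $\mathfrak{G}(p)$ already provide them. A non-empty set of real numbers is a \emph{Suslin set} (an analytic set, in the sense of descriptive set theory) if it is a continuous image of $\N^\N$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $X\subseteq[0,1]$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X=\hspec_{\mathrm{fg}}^{\mathcal{S}}(G)$ for some infinite finitely generated pro-$p$ group $G$ and some filtration series $\mathcal{S}$ of~$G$;
\item[(ii)] $X$ is a Suslin set that contains $0$ and $1$;
\item[(iii)] there is an infinite quotient $G$ of $\mathfrak{G}(p)$ such that
\[
\hspec_{\mathrm{fg}}^{\mathcal{S}}(G)=\hspec_2^{\mathcal{S}}(G)=X\quad\text{for all }\mathcal{S}\in\{\mathcal{L},\mathcal{D},\mathcal{P},\mathcal{I},\mathcal{F},\mathcal{M}\}.
\]
\end{enumerate}
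In \textup{(iii)} one can arrange that each finitely generated closed subgroup of $G$ has the same dimension for all six series.
\end{theorem}

The groups in (iii) are $2$-generated, and they are extensions of a nilpotent group of class $2$ by $\Z_p$. All non-empty Borel sets are Suslin sets, and there are Suslin sets that are not Borel; see~\cite[\S14]{Ke95}. So the spectrum can be $[0,1]$, or $\{0,1/\sqrt2,1\}$, or the Cantor set, or a non-Borel set.

The subgroups that we use for Theorem~\ref{thm:main} need not have strong Hausdorff dimension. For the full interval, a second construction removes this defect.

\begin{theorem}\label{thm:strong}
For every prime $p$ there is an infinite quotient $G$ of $\mathfrak{G}(p)$ with the following property. For each $\alpha\in[0,1]$, some $2$-generated closed subgroup of $G$ has strong Hausdorff dimension $\alpha$ with respect to all of $\mathcal{L},\mathcal{D},\mathcal{P},\mathcal{I},\mathcal{F},\mathcal{M}$.
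\end{theorem}

As in \cite[Sec.~4]{HT2}, the dimension of a finitely generated subgroup is read off from the commutators that it produces in a large elementary abelian normal subgroup. However, we do not compute the terms of the filtration series. We approximate $G$ by virtually metabelian groups, in which rough estimates are enough, and we let these groups grow very slowly. The use of widely separated scales to build $2$-generated groups with prescribed properties goes back to B.\,H.~Neumann~\cite{Ne37}.

We do not know whether the two theorems have a common refinement.

\begin{problem}
Given a Suslin set $\{0,1\}\subseteq X\subseteq[0,1]$ and a standard series $\mathcal{S}$, is there a finitely generated pro-$p$ group $G$ with $\hspec_{\mathrm{fg}}^{\mathcal{S}}(G)=X$ in which all finitely generated closed subgroups have strong Hausdorff dimension?
\end{problem}

\medskip

\noindent\emph{Organisation.} Section~\ref{sec:group} describes a quotient $\Gamma$ of $\mathfrak{G}(p)$ in terms of power series. In Section~\ref{sec:series} we estimate the six series in suitable quotients of $\Gamma$, and we reduce the computation of dimensions to a count of ranks. Theorem~\ref{thm:main} is proved in Section~\ref{sec:spectra} and Theorem~\ref{thm:strong} in Section~\ref{sec:strong}.

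\medskip

\noindent\emph{Notation.} Subgroups and submodules are closed, and generation is topological. Commutators are left-normed, with $[g,h]=g^{-1}h^{-1}gh$. Logarithms are to base~$p$, and $\N=\{1,2,\ldots\}$.

\section{The pro-\texorpdfstring{$p$}{p} group \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:group}

Let $B=\F_p[[t]]$ and $R=\F_p[[t_1,t_2]]$. For $a,b\in B$ we write
\[
a\otimes b=a(t_1)b(t_2)\qquad\text{and}\qquad a\wedge b=a\otimes b-b\otimes a.
\]
For $N\le B$, let $N\wedge N$ be the additive subgroup of $R$ generated by all $a\wedge b$ with $a,b\in N$. Put
\[
u=(1+t_1)(1+t_2)-1\qquad\text{and}\qquad O=\F_p[[u]].
\]
Then $R=O[[t_1]]$, and the maximal ideal of $R$ is $\m=(u,t_1)$. For $w\in R$ we set $\ord w=\sup\{n\mid w\in\m^n\}$; this function is additive on products. For a power $q$ of $p$, we write
\[
R_q=\F_p[[t_1^q,t_2^q]]=\F_p[[t_1^q,u^q]].
\]

We make $B\times R$ into a group, and let $\langle x\rangle\cong\Z_p$ act on it, by
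\begin{equation}\label{eq:law}
\begin{split}
(a,z)(b,w)&=(a+b,\,z+w+a\otimes b),\\
(a,z)^x&=((1+t)a,\,(1+u)z).
\end{split}
\end{equation}
We identify $R$ with the central subgroup $0\times R$ of $B\times R$. Then
\begin{equation}\label{eq:comm}
[(a,z),(b,w)]=a\wedge b\qquad\text{and}\qquad (a,z)^p=\tbinom p2\,a\otimes a.
\end{equation}
Inside the pro-$p$ group $\langle x\rangle\ltimes(B\times R)$ we consider $y=(1,0)$ and
\[
\Gamma=\langle x,y\rangle,\qquad H=\Gamma\cap(B\times R),\qquad Z=\Gamma\cap R.
\]
Thus $\Gamma=\langle x\rangle\ltimes H$, the group $Z$ is an $O$-submodule of $R$, and $\Gamma/Z$ is the pro-$p$ wreath product $W=\langle x\rangle\ltimes B\cong C_p\mathbin{\hat\wr}\Z_p$.

Let $F$ be the free pro-$p$ group of rank $2$, mapped onto $W$ by means of $x$ and~$y$. Let $\mathfrak{R}$ be the kernel and let $\mathfrak{Y}$ be the preimage of~$B$. The groups of~\cite{HK,HT1} are
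\[
\mathfrak{G}(p)=F/[\mathfrak{R},\mathfrak{Y}]\mathfrak{Y}^p\quad\text{for odd }p,\qquad \mathfrak{G}(2)=F/[\mathfrak{R},\mathfrak{Y}]\mathfrak{R}^2.
\]
We have $[Z,H]=Z^p=1$, and $H^p=1$ if $p$ is odd. Hence $\Gamma$ is a quotient of $\mathfrak{G}(p)$. All our groups will have the form $\Gamma/Y$ for an $O$-submodule $Y$ of~$Z$.

In any quotient $G$ of $\mathfrak{G}(p)$, the series $\mathcal{M}$ is given by $M_0(G)=G$ and, for $n\ge1$, by the normal closure $M_n(G)$ of the image of $x^{p^n}$. For $G=\mathfrak{G}(p)$ this is the series used in~\cite{HT2}. The group $G/M_n(G)$ is finitely generated, soluble and of finite exponent, so it is finite. From now on $\mathcal{S}$ denotes one of the six series, $S_n(G)$ is its $n$th term, and $S_n=S_n(\Gamma)$. All six series are compatible with passing to quotients, and
\begin{equation}\label{eq:compare}
M_n(G)\le G^{p^n}\le I_n(G)\le\Phi_n(G),\qquad \gamma_{n+1}(G)\le P_n(G)\le D_{n+1}(G).
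\end{equation}

\subsection{Properties of \texorpdfstring{$\Gamma$}{Gamma}}

For a subgroup $K$ of $\Gamma$, let $N(K)$ be the image of $K\cap H$ in $H/Z=B$. A finitely generated subgroup of $H$ is finite. The other finitely generated subgroups of $\Gamma$ look as follows.

\begin{lemma}\label{lem:subgroups}
Let $K\le\Gamma$ be finitely generated, with $KH=\langle x^q\rangle H$ for a power $q$ of~$p$. Then $K=\langle g,h_1,\ldots,h_\ell\rangle$ with $g\notin H$ and $h_1,\ldots,h_\ell\in H$. For any such generators:
\begin{enumerate}
\item[(i)] $K\cap H$ is generated by the elements $[h_i,g,\overset{m}{\ldots},g]$ with $m\ge0$;
\item[(ii)] $N=N(K)$ is the $\F_p[[t^q]]$-submodule of $B$ generated by the images of $h_1,\ldots,h_\ell$, and $[K\cap H,K\cap H]=N\wedge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
One of the generators of $K$, say $g$, generates $KH/H$, and we can multiply the others by powers of $g$ to move them into~$H$. The elements in (i) generate a subgroup $K_0\le H$ that is normalised by $g$. So $K=\langle g\rangle K_0$, and $\langle g\rangle\cap H=1$ gives $K\cap H=K_0$. Part (ii) follows from \eqref{eq:law} and~\eqref{eq:comm}.
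\end{proof}

The next two lemmata produce commutators, and linear maps that detect them. Let $r$ be a power of~$p$. By a \emph{map of level $r$} we mean an $O$-linear map $\psi\colon R\to O^d$ that vanishes on $t_1^rR$. It is then also a map of every larger level, and
\begin{equation}\label{eq:level}
\psi(\m^m)\subseteq u^{m-r+1}O^d\qquad\text{for }m\ge r.
\end{equation}

\begin{lemma}\label{lem:wedge}
Let $q\le r'\le r$ be powers of $p$, let $N$ be an $\F_p[[t^q]]$-submodule of $B$, and let $\psi$ be a map of level~$r$. Then, for all $a\in N$,
\[
\psi\big((N\wedge N)\cap t_1^{r'}R\big)\supseteq u^r\,\psi\big((a\otimes a)\,t_1^{r'}R_q\big).
\]
\end{lemma}

\begin{proof}
Let $s\mapsto\bar s$ interchange $t_1$ and $t_2$. For $s\in R_q$ we have $(a\otimes a)(s-\bar s)\in N\wedge N$, since for $s=t_1^{qi}t_2^{qj}$ this element is $t^{qi}a\wedge t^{qj}a$. Take $s=t_2^rs_0$ with $s_0\in t_1^{r'}R_q$. Then $\bar s\in t_1^rR$ and $t_2^r\equiv u^r\pmod{t_1^r}$. So $N\wedge N$ contains an element that is congruent to $u^r(a\otimes a)s_0$ modulo $t_1^rR$, and this element lies in $t_1^{r'}R$.
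\end{proof}

\begin{lemma}\label{lem:generic}
Let $q$ be a power of $p$, let $c\in\N$, and let $E\subseteq R$ be finite. There are a map $\pi\colon R\to O$ of some level and $b\in\N$ such that $\pi$ vanishes on $E$ and
\[
\pi(w\,t_1^qR_q)\supseteq u^bO\qquad\text{for all $w\in R$ with $\ord w\le c$.}
\]
\end{lemma}

\begin{proof}
Let $V$ be the $O$-span of $E$. The modules $V\cap t_1^mR$ form a descending chain with trivial intersection, and the quotients of $V$ by them are torsion-free. As $V$ has finite rank, there is a power $r'\ge q$ of $p$ with $V\cap t_1^{r'}R=0$.

For $1\le l\le c+1$, let $\epsilon_l\colon R\to O$ be the $O$-algebra homomorphism with $t_1\mapsto u^l$. Its kernel is generated by $t_1-u^l$. These $c+1$ elements are pairwise non-associate primes of the factorial ring $R$, so an element of order at most $c$ cannot lie in all the kernels. The set $R\setminus\m^{c+1}$ is compact. Hence there is a positive multiple $m$ of $q$ such that, whenever $\ord w\le c$, we have $\epsilon_l(w)\notin u^mO$ for some~$l$.

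List the pairs $(l,s)$ with $1\le l\le c+1$ and $0\le s<q$ as $(l_\nu,s_\nu)$, for $0\le\nu<(c+1)q$, and put $\kappa_\nu=2\nu m+s_\nu$. Then $\kappa_{\nu+1}\ge\kappa_\nu+m$. Define a continuous $O$-linear map $\pi_0\colon R\to O$ by
\[
\pi_0\big(t_1^{\,r'+\nu m+i}\big)=u^{\kappa_\nu+l_\nu i}\qquad\text{for $0\le\nu<(c+1)q$ and $0\le i<m$,}
\]
and by sending all other powers of $t_1$ to $0$. For every $w\in R$,
\[
\pi_0\big(w\,t_1^{\,r'+\nu m}\big)\equiv u^{\kappa_\nu}\epsilon_{l_\nu}(w)\pmod{u^{\kappa_\nu+m}}.
\]
Suppose that $\ord w\le c$, choose $l$ with $\epsilon_l(w)\notin u^mO$, and let $\nu$ run through the $q$ indices with $l_\nu=l$. We obtain elements of $\pi_0(w\,t_1^{r'}R_q)$ whose $u$-adic valuations are less than $b_0=m+\max_\nu\kappa_\nu$ and cover all residues modulo~$q$. Since $\pi_0(w\,t_1^{r'}R_q)$ is a closed $\F_p[[u^q]]$-submodule of $O$, it contains $u^{b_0}O$.

Finally, $V$ embeds in the free $O$-module $R/t_1^{r'}R$. Extending $\pi_0|_V$ over the field of fractions and clearing denominators, we find $e\in\N$ and a map $\pi_1\colon R\to O$ of level $r'$ that agrees with $u^e\pi_0$ on~$V$. Then $\pi=u^e\pi_0-\pi_1$ vanishes on $E$ and agrees with $u^e\pi_0$ on $t_1^{r'}R$. So $b=b_0+e$ is as required.
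\end{proof}

\section{The filtration series of the quotients of \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:series}

Each of the six series will enter only through the numbers
\[
e_n=\begin{cases}
n&\text{if }\mathcal{S}\in\{\mathcal{L},\mathcal{D}\},\\
p^n&\text{if }\mathcal{S}\in\{\mathcal{P},\mathcal{I},\mathcal{M}\},\\
(p^n-1)/(p-1)&\text{if }\mathcal{S}=\mathcal{F}.
\end{cases}
\]
Note that $n\le e_n\le p^n$. We first bound $S_n$ from below and then from above.

\begin{lemma}\label{lem:below}
For $n\in\N$ we have $u^{e_n}Z\le S_n$ and $\log|\Gamma:ZS_n|\le2e_n$. The group $\Gamma/S_n$ has nilpotency class at most $2e_n$ and exponent at most $p^{n+2}$.
\end{lemma}

\begin{proof}
In all cases $x^{p^n}\in S_n$. Also $[z,x^{p^j}]=u^{p^j}z$ for $z\in Z$ and $j\ge0$. Hence $u^nZ\le\gamma_{n+1}(\Gamma)$ and $u^{p^n}Z\le M_n(\Gamma)$, and by induction $u^{1+p+\cdots+p^{n-1}}Z\le\Phi_n(\Gamma)$. By \eqref{eq:compare} we get $u^{e_n}Z\le S_n$. The same argument gives $t^{e_n}B\le S_n(W)$, so $\log|\Gamma:ZS_n|\le n+e_n$. Next, $\gamma_{e_n+1}(W)=t^{e_n}B$ and $[u^jZ,\Gamma]=u^{j+1}Z$, which gives $\gamma_{2e_n+1}(\Gamma)\le S_n$. Lastly, all $p^n$th powers lie in $HS_n$, and $H^{p^2}=1$.
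\end{proof}

\begin{lemma}\label{lem:above}
Let $\Psi\colon R\to O^d$ be a map of level $r$. There is $C\in\N$ such that, for all six series and all $n\ge C$,
\[
\Psi(Z\cap S_n)\subseteq u^{e_n-C}O^d.
\]
\end{lemma}

\begin{proof}
Form the finitely generated pro-$p$ group $\widehat G=\langle x\rangle\ltimes(B\times O^d)$ as in \eqref{eq:law}, with $\Psi(a\otimes b)$ in place of $a\otimes b$. The map $\Psi$ induces a homomorphism $\Gamma\to\widehat G$. For $m\ge r$ and $n\ge0$, put
\[
H_m=t^mB\times u^{m-r}O^d\qquad\text{and}\qquad T(n,m)=\langle x^{p^n}\rangle H_m.
\]
As $\Psi$ vanishes on $t_1^rR$, the group law on $H_m$ is componentwise addition. By \eqref{eq:comm} and \eqref{eq:level}, the subgroup $H_m$ is normal in $\widehat G$ and $[H_m,\widehat G]\le H_{m+1}$. Since $T(0,m)\cap O^d=u^{m-r}O^d$, it is enough, by \eqref{eq:compare}, to find a constant $C'$ with
\begin{equation}\label{eq:goal}
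S_n(\widehat G)\le T(0,e_n-C')\quad\text{for all large $n$ and }\mathcal{S}\in\{\mathcal{F},\mathcal{I},\mathcal{D}\}.
\end{equation}

For $g\in\langle x^{p^n}\rangle$, the operator $g-1$ maps $H_m$ into $H_{m+p^n}$, and $(gh)^p=g^ph'$ with $h'=(g-1)^{p-1}h$ for $h\in H_m$. Therefore
\[
\Phi(T(n,m))\le T(n+1,m+p^n),\qquad T(n,m)^p\le T(n+1,m+p^{n+1}-p^n).
\]
The subgroup $T(0,r)$ is open, so it contains some $\Phi_{k}(\widehat G)$. Projecting to $\langle x\rangle$, we see that $I_{k}(\widehat G)\le\Phi_{k}(\widehat G)\le T(k,r)$. By induction, for $n\ge k$,
\[
\Phi_n(\widehat G)\le T\Big(n,\,r+\frac{p^n-p^{k}}{p-1}\Big)\quad\text{and}\quad I_n(\widehat G)\le T(n,\,r+p^n-p^{k}).
\]
This proves \eqref{eq:goal} for $\mathcal{F}$ and $\mathcal{I}$.

For $\mathcal{D}$, choose $i_0\ge2$ with $\gamma_{i_0}(\widehat G)\le\Phi_k(\widehat G)$. Then $\gamma_{i_0}(\widehat G)\le H_r$, and so $\gamma_i(\widehat G)\le H_{r+i-i_0}$ for $i\ge i_0$. In particular $\gamma_{i_0}(\widehat G)^p=1$, and we also have $\gamma_2(\widehat G)^{p^2}=1$. Hence, for $n>pi_0$ and $j=\lceil\log n\rceil$,
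\[
D_n(\widehat G)=\gamma_n(\widehat G)\,\widehat G^{\,p^j}\le H_{r+n-i_0}\,I_j(\widehat G).
\]
As $p^j\ge n$, the bound for $I_j(\widehat G)$ yields \eqref{eq:goal} for $\mathcal{D}$.
\end{proof}

A \emph{system} is a finite or infinite sequence of maps $\psi_j\colon R\to O^{d_j}$ of levels $r_j$, for $j=1,2,\ldots$, together with numbers $b_j\in\N$, where $p=r_0<r_1<\cdots$ and $d_j\ge1$. We write
\[
Y_i=Z\cap\ker\psi_1\cap\cdots\cap\ker\psi_i\qquad\text{and}\qquad\delta_i=d_1+\cdots+d_i.
\]
Each $Y_i$ is normal in~$\Gamma$. We say that $N\le B$ \emph{fills rank $\rho$ at $j$} if
\[
\psi_j\big((N\wedge N)\cap t_1^{r_{j-1}}R\big)\supseteq u^{b_j}L
\]
for some direct summand $L$ of $O^{d_j}$ of rank~$\rho$. Every $N$ fills rank $0$.

\begin{lemma}\label{lem:count}
For a system of length $i$, there is $n(i)\in\N$ such that the following hold for all six series, all $n\ge n(i)$, and all $K=\langle g,h_1,\ldots,h_\ell\rangle$ as in Lemma~\ref{lem:subgroups}, with $N=N(K)$.
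\begin{enumerate}
\item[(i)] If $N$ fills rank $\rho_j$ at $j$ for all $j\le i$, then
\[
\log|KY_iS_n:Y_iS_n|\ge(\rho_1+\cdots+\rho_i-1)\,e_n.
\]
\item[(ii)] If, for all $j\le i$, there is an $O$-submodule $L_j\le O^{d_j}$ of rank at most $\rho_j$ with $\psi_j(N\wedge N)\subseteq L_j+u^{2e_n}O^{d_j}$, then
\[
\log|KY_iS_n:Y_iS_n|\le(\rho_1+\cdots+\rho_i+4\ell+4)\,e_n.
\]
\item[(iii)] $\log|\Gamma:Y_iS_n|\le(\delta_i+2)\,e_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi=(\psi_1,\ldots,\psi_i)\colon R\to O^{\delta_i}$, and let $C$ be as in Lemma~\ref{lem:above}. By the Artin--Rees lemma, we may enlarge $C$ so that also
\begin{equation}\label{eq:AR}
\Psi(Z)\cap u^{e+C}O^{\delta_i}\subseteq u^e\,\Psi(Z)\qquad\text{for all }e\ge0.
\end{equation}
We take $n(i)=\delta_i(C+\max_{j\le i}b_j)$.

(i) We have $N\wedge N\le K\cap Z$, and $\Psi$ maps $Z\cap Y_iS_n=Y_i(Z\cap S_n)$ into $u^{e_n-C}O^{\delta_i}$. So the index in question is at least the order of the image of $\Psi(N\wedge N)$ in $(O/u^{e_n-C}O)^{\delta_i}$. Filter this image by the vanishing of the components $\psi_1,\psi_2,\ldots$ in turn. As $\psi_1,\ldots,\psi_{j-1}$ vanish on $t_1^{r_{j-1}}R$, the $j$th factor has logarithmic order at least $\rho_j(e_n-C-b_j)$. Summing over $j$ and using $e_n\ge n(i)$ gives the claim.

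(ii) Use bars for images in $\Gamma/Y_iS_n$, and put $K_0=K\cap H$. By Lemma~\ref{lem:below}, the cyclic group $\overline K/\overline{K_0}$ has logarithmic order at most $n+2\le3e_n$. By Lemmata \ref{lem:subgroups} and~\ref{lem:below}, the group $\overline{K_0}$ is generated by $2\ell e_n$ elements of order at most $p^2$. So its abelianisation has logarithmic order at most $4\ell e_n$, and its derived subgroup is $\overline{N\wedge N}$. If $z\in Z$ and $\Psi(z)\in u^{e_n+C}O^{\delta_i}$, then $z\in Y_i+u^{e_n}Z\le Y_iS_n$ by~\eqref{eq:AR}. Hence $|\overline{N\wedge N}|$ is at most the order of the image of $\Psi(N\wedge N)$ in $(O/u^{e_n+C}O)^{\delta_i}$. This image lies in that of $L_1\oplus\cdots\oplus L_i$, because $e_n\ge C$. Since $\delta_iC\le e_n$, it has logarithmic order at most $(\rho_1+\cdots+\rho_i+1)e_n$.

(iii) The $O$-module $Z/Y_i$ embeds in $O^{\delta_i}$, so it is generated by $\delta_i$ elements. Now apply Lemma~\ref{lem:below}.
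\end{proof}

An infinite system, together with integers $n_1<n_2<\cdots$, is called \emph{lacunary} if it satisfies the following conditions:
\begin{enumerate}
\item[(L1)] $d_{i+1}/\delta_i\to0$ as $i\to\infty$;
\item[(L2)] $B$ fills rank $d_j$ at $j$, for all $j$;
\item[(L3)] $n_i\ge n(i)$ for all $i$, where $n(i)$ refers to the first $i$ terms of the system;
\item[(L4)] for all $i$, the map $\psi_{i+1}$ vanishes on a transversal $E_{i+1}$ for $Y_i\cap U_i$ in~$Y_i$, where $U_i$ is the intersection of the six groups $S_{n_i}$.
\end{enumerate}
Our systems are built recursively. Once the first $i$ terms are known, we choose $n_i$ as in (L3) and then a transversal $E_{i+1}$ as in (L4). This set is finite, because $U_i$ is open. We put $E_1=\varnothing$.

\begin{proposition}\label{prop:density}
Consider a lacunary system, and let $Y=\bigcap_jY_j$. Let $K\not\le H$ be a finitely generated subgroup of $\Gamma$, let $N=N(K)$, and put
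\[
\den_n(K)=\frac{\log|KYS_n:YS_n|}{\log|\Gamma:YS_n|}.
\]
For $n_i\le n\le n_{i+1}$ we have
\[
\den_n(K)\ge\frac{\rho_1+\cdots+\rho_i}{\delta_i}-o(1)
\]
under the hypothesis of Lemma~\textup{\ref{lem:count}(i)}, and
\[
\den_n(K)\le\frac{\rho_1+\cdots+\rho_i}{\delta_i}+o(1)
\]
under the hypothesis of Lemma~\textup{\ref{lem:count}(ii)}. Here the error terms tend to $0$ as $i\to\infty$, uniformly in $n$ and in the $\rho_j$.
\end{proposition}

\begin{proof}
For $j\ge i+1$ we have $n\le n_j$, and (L4) gives $Y_j=Y_{j+1}(Y_j\cap U_j)\le Y_{j+1}S_n$. By compactness, $YS_n=Y_{i+1}S_n$. The module $Y_i/Y_{i+1}$ embeds in $O^{d_{i+1}}$, and $u^{e_n}Y_i\le S_n$. Hence $\log|Y_iS_n:YS_n|\le d_{i+1}e_n$, and so
\[
0\le\log|KYS_n:YS_n|-\log|KY_iS_n:Y_iS_n|\le d_{i+1}e_n.
\]
The same holds for $\Gamma$ in place of $K$. As $N(\Gamma)=B$, Lemma~\ref{lem:count} and (L2) yield
\[
(\delta_i-1)\,e_n\le\log|\Gamma:YS_n|\le(\delta_i+d_{i+1}+2)\,e_n.
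\]
Both assertions now follow from Lemma~\ref{lem:count} and (L1), since $\delta_i\to\infty$.
\end{proof}

The group $G=\Gamma/Y$ maps onto $W$, so it is infinite. Every finitely generated subgroup of $G$ is the image of a finitely generated subgroup $K$ of~$\Gamma$. If $K\not\le H$, this image has Hausdorff dimension $\varliminf_n\den_n(K)$, and otherwise it is finite and has dimension~$0$.

\section{The finitely generated Hausdorff spectra of the quotients}\label{sec:spectra}

Here we prove Theorem~\ref{thm:main}. The plan for the implication from (ii) to (iii) is as follows. Lemma~\ref{lem:generic} provides maps at which every non-zero $N(K)$ eventually fills rank~$1$. Using only these, we would obtain the spectrum $\{0,1\}$. We therefore compose some of the maps with differential operators, taken from a family that is indexed by the Cantor space $\{0,1\}^\N$. A subgroup either stays away from the kernels of all these operators, and then it has dimension $1$, or it lies in the kernel of one of them, and then its dimension is a prescribed function of the index.

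Fix a Suslin set $\{0,1\}\subseteq X\subseteq[0,1]$ and a continuous surjection $\varphi\colon\N^\N\to X$. We start with a standard coding of $\N^\N$ in the Cantor space. List the finite sequences in $\N$ without repetition as $\sigma_1,\sigma_2,\ldots$, in such a way that each sequence comes after its proper initial segments. Let $\alpha_k$ be the value of $\varphi$ at $\sigma_k$ followed by $1,1,\ldots$. Define $\eta_k\in\{0,1\}^\N$ by
\[
\eta_k(l)=1\quad\text{if and only if}\quad\text{$\sigma_l$ is an initial segment of $\sigma_k$.}
\]
Thus $\eta_k(k)=1$, and $\eta_k(l)=0$ for $l>k$. We say that $\xi\in\{0,1\}^\N$ \emph{matches} $k$ if $\xi(l)=\eta_k(l)$ for all $l\le k$. We put
\[
\chi_k(\xi)=\begin{cases}\alpha_k&\text{if $\xi$ matches $k$,}\\1&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad\chi(\xi)=\varliminf_{k\to\infty}\chi_k(\xi).
\]

\begin{lemma}\label{lem:coding}
The image of $\chi$ is $X$.
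\end{lemma}

\begin{proof}
If $\xi$ matches only finitely many $k$, then $\chi(\xi)=1\in X$. If $\xi$ matches both $k$ and $k'$, with $k<k'$, then $\eta_{k'}(k)=\xi(k)=\eta_k(k)=1$, so $\sigma_k$ is an initial segment of $\sigma_{k'}$. Hence, if $\xi$ matches infinitely many $k$, the corresponding $\sigma_k$ are initial segments of a single $\beta\in\N^\N$. Along these $k$ we have $\alpha_k\to\varphi(\beta)$, and so $\chi(\xi)=\varphi(\beta)$.

Conversely, given $\beta\in\N^\N$, let $\xi(l)=1$ exactly when $\sigma_l$ is an initial segment of~$\beta$. By the choice of the list, $\xi$ matches every $k$ with $\xi(k)=1$. Thus $\chi(\xi)=\varphi(\beta)$.
\end{proof}

Next we introduce the operators. They depend on integers $2\le m_1<m_2<\cdots$, all prime to $p$, which will be chosen during the construction. Let $\theta=(1+t)\frac{d}{dt}$, and let $\theta_1,\theta_2$ be the corresponding derivations of $R$ in the variables $t_1,t_2$. For $\xi\in\{0,1\}^\N$, put
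\[
f_\xi=\prod_{l\ge1}(1+t^{m_l})^{\xi(l)},\qquad
\lambda_\xi=\frac{\theta f_\xi}{f_\xi}=\sum_{l\ge1}\xi(l)\,\frac{m_l\,t^{m_l-1}(1+t)}{1+t^{m_l}},
\]
and define $\partial_\xi\colon R\to R$ by
\[
\partial_\xi w=\theta_1w-\theta_2w-\big(\lambda_\xi(t_1)-\lambda_\xi(t_2)\big)w.
\]
The derivation $\theta_1-\theta_2$ annihilates $u$ and all $p$th powers. So $\partial_\xi$ is linear over $O$ and over $R_p$. With $\nabla_\xi=\theta-\lambda_\xi$, we have
\begin{equation}\label{eq:nabla}
\partial_\xi(a\otimes b)=\nabla_\xi a\otimes b-a\otimes\nabla_\xi b\qquad\text{for }a,b\in B.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
For every $N\le B$, one of the following holds.
\begin{enumerate}
\item[(a)] There is $c\in\N$ such that, for every $\eta\in\{0,1\}^\N$, some $a\in N$ satisfies $\ord\partial_\eta(a\otimes a)\le c$.
\item[(b)] There is $\xi\in\{0,1\}^\N$ such that $\partial_\xi(a\otimes b)=0$ for all $a,b\in N$.
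\end{enumerate}
In case \textup{(b)}, if $\eta$ first differs from $\xi$ at position $l$, then
\begin{equation}\label{eq:order}
\ord\partial_\eta(a\otimes b)=m_l-1+\ord(a\otimes b)\qquad\text{for all }a,b\in N.
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\N$, the set of those $\eta$ for which some $a\in N$ satisfies $\ord\partial_\eta(a\otimes a)\le c$ is open. If these sets cover $\{0,1\}^\N$, then (a) holds by compactness. Otherwise there is $\xi$ with $\partial_\xi(a\otimes a)=0$ for all $a\in N$. The natural map $B\otimes_{\F_p}B\to R$ is injective, so \eqref{eq:nabla} shows that $\nabla_\xi a\in\F_pa$ for all $a\in N$. Thus the linear map $\nabla_\xi$ acts on $N$ as a scalar, and (b) follows from~\eqref{eq:nabla}.

In case (b) we have $\partial_\eta(a\otimes b)=(\mu(t_1)-\mu(t_2))(a\otimes b)$, where $\mu=\lambda_\xi-\lambda_\eta$. The series $\mu$ has $t$-adic valuation $m_l-1\ge1$, which gives~\eqref{eq:order}.
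\end{proof}

We now construct a system with $d_j=1$ for all~$j$. Put $i_0=0$ and $i_k=k!$ for $k\ge1$, and call $J_k=\{j\mid i_{k-1}<j\le i_k\}$ the $k$th \emph{stage}. An index $j\in J_k$ is \emph{plain} if $\lfloor j\alpha_k\rfloor>\lfloor(j-1)\alpha_k\rfloor$, and \emph{twisted} otherwise. Among any $s$ consecutive indices in $J_k$, the number of plain ones differs from $s\alpha_k$ by less than~$1$. For $j\in J_k$, let
\[
T_j=\begin{cases}\mathrm{id}_R&\text{if $j$ is plain,}\\ \partial_{\eta_k}&\text{if $j$ is twisted.}\end{cases}
\]
This operator involves only $m_1,\ldots,m_k$.

Take $m_1=p+1$. Suppose that $j\in J_k$, and that $m_1,\ldots,m_k$, the first $j-1$ terms of the system and the set $E_j$ have been chosen. Apply Lemma~\ref{lem:generic} with
\[
q=r_{j-1},\qquad c=2m_k,\qquad E=T_j(E_j).
\]
We obtain a number $b$ and a map $\pi_j$, of level $r_j>r_{j-1}$ say. Set
\[
\psi_j=\pi_j\circ T_j\qquad\text{and}\qquad b_j=b+r_j.
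\]
Then $\psi_j$ vanishes on $E_j$, and it has level $r_j$ because $T_j$ is $R_p$-linear. Choose $n_j$ and $E_{j+1}$ as in (L3) and (L4). At the end of the stage, choose $m_{k+1}>m_k$ prime to $p$ with
\begin{equation}\label{eq:gap}
m_{k+1}>r_{i_k}+2p^{\,n_{i_k}}.
\end{equation}

\begin{lemma}\label{lem:on}
Let $j\in J_k$, and let $N$ be an $\F_p[[t^q]]$-submodule of $B$, where $q\le r_{j-1}$ is a power of~$p$. If $\ord T_j(a\otimes a)\le2m_k$ for some $a\in N$, then $N$ fills rank $1$ at~$j$.
\end{lemma}

\begin{proof}
Write $r'=r_{j-1}$. As $T_j$ is $R_p$-linear, we have
\[
\psi_j\big((a\otimes a)\,t_1^{r'}R_{r'}\big)=\pi_j\big(T_j(a\otimes a)\,t_1^{r'}R_{r'}\big)\supseteq u^{b_j-r_j}O.
\]
Since $R_{r'}\subseteq R_q$, Lemma~\ref{lem:wedge} gives the result.
\end{proof}

As $\eta_k(k)=1$, the element $\partial_{\eta_k}(1)=\lambda_{\eta_k}(t_2)-\lambda_{\eta_k}(t_1)$ has order less than~$m_k$. So Lemma~\ref{lem:on}, with $N=B$ and $a=1$, gives (L2). Condition (L1) holds because $\delta_i=i$. Thus the system is lacunary.

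\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i). Suppose that (i) holds. The subgroups $1$ and $G$ have dimensions $0$ and~$1$. For each $b\in\N$, the function
\[
G\times\overset{b}{\cdots}\times G\to[0,1],\qquad(g_1,\ldots,g_b)\mapsto\hdim_G^{\mathcal{S}}(\langle g_1,\ldots,g_b\rangle)
\]
is the lower limit of a sequence of locally constant functions, so it is Borel. The image of a compact metrisable space under a Borel function is a Suslin set, and a countable union of Suslin sets is a Suslin set; see \cite[\S14.A]{Ke95}. This proves~(ii).

Now suppose that (ii) holds, and let $G=\Gamma/Y$ be the group given by the system above. Fix one of the six series and a finitely generated subgroup $K$ of~$\Gamma$. We compute the dimension of the image of $K$ in~$G$. If $K\le H$, it is~$0$. So let $K\not\le H$ and $N=N(K)$. If $N=0$, then Proposition~\ref{prop:density}, with all $L_j=0$, shows that the dimension is again~$0$.

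Suppose that $N$ contains an element $a_0\ne0$. By Lemma~\ref{lem:subgroups}, the group $N$ is an $\F_p[[t^q]]$-module for some~$q$. Since $r_j\to\infty$ and $m_k\to\infty$, Lemma~\ref{lem:on} shows that $N$ fills rank $1$ at almost all plain indices. In case (a) of Lemma~\ref{lem:dichotomy}, the same holds for almost all twisted indices, and the dimension is $1$ by Proposition~\ref{prop:density}.

Suppose then that case (b) holds for $\xi$. We claim that the dimension is $\chi(\xi)$. If $\xi$ does not match $k$, then \eqref{eq:order} gives
\[
\ord\partial_{\eta_k}(a_0\otimes a_0)\le m_k+\ord(a_0\otimes a_0),
\]
which is at most $2m_k$ for large~$k$. So, for all large $k$ that $\xi$ does not match, $N$ fills rank $1$ at every index in~$J_k$. Write $k(j)$ for the stage of~$j$. It follows that the number of indices $j\le i$ at which $N$ fills rank $1$ is at least
\[
\sum_{j=1}^i\chi_{k(j)}(\xi)-k(i)-C_K,
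\]
for a constant $C_K$ that does not depend on $i$. As $k(i)/i\to0$, Proposition~\ref{prop:density} yields $\varliminf_n\den_n(K)\ge\chi(\xi)$.

For the reverse inequality, suppose that $\xi$ matches $k$, and let $i=i_k$ and $n=n_i$. By Lemma~\ref{lem:dichotomy} we have $\partial_{\eta_k}(N\wedge N)\subseteq\m^{m_{k+1}-1}$. By \eqref{eq:level} and \eqref{eq:gap}, every twisted $j\in J_k$ therefore satisfies
\[
\psi_j(N\wedge N)\subseteq u^{m_{k+1}-r_j}O\subseteq u^{2e_n}O.
\]
We apply Proposition~\ref{prop:density} with $L_j=0$ for these $j$, and with $L_j=O$ for all other $j\le i$. This gives
\[
\den_n(K)\le\frac{i_{k-1}+\alpha_ki_k+1}{i_k}+o(1)=\alpha_k+o(1)\qquad\text{as }k\to\infty.
\]
If $\xi$ does not match $k$, then $\den_{n_{i_k}}(K)\le1=\chi_k(\xi)$ holds trivially. Hence $\varliminf_n\den_n(K)\le\chi(\xi)$, and the claim is proved.

In all cases the dimension is independent of the series, and it lies in $X$ by Lemma~\ref{lem:coding}. It remains to realise each value $\chi(\xi)$ with two generators. Choose $h\in H$ with image $f_\xi$ in $B$, and let $K=\langle x^p,h\rangle$. Then $N(K)=f_\xi\,\F_p[[t^p]]$ is non-zero and is annihilated by $\nabla_\xi$. By \eqref{eq:nabla}, case (b) holds for $\xi$, and so the image of $K$ has dimension $\chi(\xi)$.
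\end{proof}

\section{Subgroups of strong Hausdorff dimension}\label{sec:strong}

In the previous section, the upper bound for $\den_n(K)$ held only for a sparse set of~$n$. To prove Theorem~\ref{thm:strong} we need upper bounds for all~$n$. We obtain them from maps $\psi_j$ with many components, which are indexed by boxes in finitely generated subgroups of~$\Z_p$. These boxes are F{\o}lner sets: they are almost invariant under translation by the generators.

Write $\tau=1+t_1$. For a power $Q$ of $p$, the ring $R$ is a free $O[[t_1^Q]]$-module on $1,\tau,\ldots,\tau^{Q-1}$. Let $\pr_Q\colon R\to O[[t_1^Q]]$ be the projection onto the first summand. For $\gamma\in\Z_p$ we have $\pr_Q(\tau^\gamma)=\tau^\gamma$ if $\gamma\in Q\Z_p$, and $\pr_Q(\tau^\gamma)=0$ otherwise.

Again the indices $j$ are divided into consecutive stages $J_1,J_2,\ldots$, and $i_k$ denotes the last index in $J_k$. This time we put
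\[
\omega_k=2^k\sum_{l=1}^k(p^l+1),\qquad\bar d_k=2^kp^{k(\omega_k+1)},\qquad|J_k|=k\,\bar d_{k+1},
\]
and $d_j=\bar d_k$ for $j\in J_k$. If $i+1\in J_k$ with $k\ge2$, then $\delta_i\ge|J_{k-1}|=(k-1)d_{i+1}$. So (L1) holds.

A \emph{node} of stage $k$ is a pair $v=(q,\sigma)$ with $q\in\{p,p^2,\ldots,p^k\}$ and $\sigma\in\{0,1\}^k$. We put $\beta(\sigma)=\sum_{l=1}^k\sigma(l)2^{-l}$. At the start of stage $k$, we choose a tuple $\mathbf{a}_v=(a_0,\ldots,a_q)\in\Z_p^{\,q+1}$ for each node $v=(q,\sigma)$, and elements $z_\nu\in\Z_p$ for $0\le\nu<2^k$, such that:
\begin{enumerate}
\item[$\bullet$] $a_l\equiv l\pmod q$ for $0\le l\le q$;
\item[$\bullet$] if $q<p^k$, then $\mathbf{a}_v\equiv\mathbf{a}_{v'}\pmod{r_{i_{k-1}}}$, where $v'$ is the node of stage $k-1$ obtained by deleting the last digit of $\sigma$;
\item[$\bullet$] the $\omega_k$ entries of all these tuples, the $z_\nu$ and the number $1$ are linearly independent over~$\Q$.
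\end{enumerate}
The first two conditions are compatible, since $r_j>p^j$ for all $j$. The third can be met because cosets of open subgroups of $\Z_p$ are uncountable. Let $\Delta_v=\{a_l-a_m\mid0\le l,m\le q\}$. The differences with $l\ne m$ are distinct and non-zero, and they cover all residues modulo~$q$.

For $0\le\nu<2^k$, call the node $(q,\sigma)$ \emph{free for $\nu$} if $\nu<2^k\beta(\sigma)$, and \emph{bound for $\nu$} otherwise. Let $\Sigma_\nu$ be the set of entries of the tuples $\mathbf{a}_v$, where $v$ runs through the nodes that are bound for~$\nu$. Define the box
\[
A_\nu=\Big\{z_\nu+c_0+\sum_{s\in\Sigma_\nu}c_ss\ \Big|\ 0\le c_s<p^k,\ \ 0\le c_0<p^{k(1+\omega_k-|\Sigma_\nu|)}\Big\},
\]
where the coefficients are integers. The boxes are disjoint and of equal size, and their union $A$ has $\bar d_k$ elements. The range of $c_0$ has length divisible by $p^k$. So, for $q\le p^k$, each box is equidistributed modulo~$q$.

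Now let $j\in J_k$. Choose a power $Q\ge r_{j-1}$ of $p$ so large that $Q\Z_p$ contains no non-zero element of the finite set
\[
\Omega=\{c'-c+\varepsilon-\varepsilon'\mid c,c'\in A,\ \ \varepsilon,\varepsilon'\in\Delta_v,\ \ v\text{ a node of stage }k\}.
\]
Note that $p^k\le r_{j-1}\le Q$. Lemma~\ref{lem:generic} gives a number $b$ and a map $\pi_j$, of level $r_j>Q$ say, such that $\pi_j(t_1^QR_Q)\supseteq u^bO$ and $\pi_j$ vanishes on $\pr_Q(\tau^{-c}E_j)$ for all $c\in A$. We set $b_j=b+r_j$ and
\[
\psi_j\colon R\to O^A,\qquad\psi_j(w)=\big(\pi_j(\pr_Q(\tau^{-c}w))\big)_{c\in A}.
\]
This map has level $r_j$ and vanishes on $E_j$. We choose $n_j$ and $E_{j+1}$ as in (L3) and~(L4). For $c\in A$ and $s\in t_1^QR_Q$, the vector $\psi_j(\tau^cs)$ has entry $\pi_j(s)$ in position $c$ and zeros elsewhere. So Lemma~\ref{lem:wedge}, with $N=B$, $q=1$ and $a=1$, gives (L2). Thus the system is lacunary.

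Fix a power $q\ge p$ of $p$ and $\xi\in\{0,1\}^\N$. For $p^k\ge q$, let $v_k=(q,\sigma)$, where $\sigma$ consists of the first $k$ digits of $\xi$, and put $\beta_k=\beta(\sigma)$. The tuples $\mathbf{a}_{v_k}$ converge to a tuple $(a_0^*,\ldots,a_q^*)$, which is congruent to $\mathbf{a}_{v_k}$ modulo $r_{i_k}$ for each such~$k$. We define
\[
f=\sum_{l=0}^q(1+t)^{a_l^*}\qquad\text{and}\qquad N=f\,\F_p[[t^q]].
\]

\begin{lemma}\label{lem:boxes}
Let $j\in J_k$, where $p^k\ge q$.
\begin{enumerate}
\item[(i)] The group $N$ fills rank $\big(\beta_k+(1-\beta_k)/q\big)\,d_j$ at $j$.
\item[(ii)] The group $\psi_j(N\wedge N)$ lies in an $O$-submodule of $O^A$ of rank at most
\[
\big(\beta_k+(1-\beta_k)(1+2p^{-k})^{q+1}/q\big)\,d_j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v_k$. It is free for exactly $2^k\beta_k$ of the $2^k$ values of~$\nu$. Since $1+t_2=(1+u)\tau^{-1}$, we have
\[
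f\otimes f=\sum_{l,m}(1+u)^{a_m^*}\,\tau^{a_l^*-a_m^*}.
\]
Modulo $t_1^{r_j}$, the element $\tau^\gamma$ depends only on $\gamma$ modulo~$r_j$. Hence
\[
f\otimes f\equiv w:=\sum_{\varepsilon\in\Delta_v}o_\varepsilon\tau^\varepsilon\pmod{t_1^{r_j}},
\]
where $o_\varepsilon\in O$, and $o_\varepsilon$ is a unit for $\varepsilon\ne0$. We may replace $f\otimes f$ by $w$ when applying~$\psi_j$. Put $o_\varepsilon=0$ for $\varepsilon\in\Z_p\setminus\Delta_v$, and consider the vectors
\[
\mathbf{o}_\gamma=(o_{c-\gamma})_{c\in A}\in O^A,\qquad\text{for }\gamma\in\Z_p.
\]
Only finitely many of them are non-zero.

(i) Suppose that $\gamma\in(A-\Delta_v)\cap q\Z_p$. For $\varepsilon\in\Delta_v$ and $c\in A$ we have $\varepsilon+\gamma-c\in\Omega$. So the choice of $Q$ gives $\pr_Q(\tau^{-c}w\tau^\gamma)=o_{c-\gamma}$, and therefore
\[
\psi_j(w\tau^\gamma s)=\pi_j(s)\,\mathbf{o}_\gamma\qquad\text{for all }s\in t_1^QR_Q.
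\]
As $\tau^\gamma s\in t_1^{r_{j-1}}R_q$, Lemma~\ref{lem:wedge} shows that $\psi_j((N\wedge N)\cap t_1^{r_{j-1}}R)$ contains $u^{b_j}O\,\mathbf{o}_\gamma$. It remains to find enough of these vectors that span a direct summand.

Choose a total order on the torsion-free abelian group $\Z_p$ that is compatible with addition, and let $\varepsilon^+\ne0$ be the largest element of $\Delta_v$. Let $A'$ consist of the boxes $A_\nu$ for which $v$ is free, together with the elements $c\equiv\varepsilon^+\pmod q$ of the other boxes. Then $|A'|=(\beta_k+(1-\beta_k)/q)\,d_j$. To each $c\in A'$ we attach an element $\gamma(c)\in(A-\Delta_v)\cap q\Z_p$, as follows.

If $c\in A_\nu$ and $v$ is bound for $\nu$, we take $\gamma(c)=c-\varepsilon^+$. Then $\mathbf{o}_{\gamma(c)}$ has a unit in position $c$ and zeros in all larger positions.

If $c\in A_\nu$ and $v$ is free for $\nu$, we choose a non-zero $\varepsilon\in\Delta_v$ with $\varepsilon\equiv c\pmod q$, and take $\gamma(c)=c-\varepsilon$. Again $\mathbf{o}_{\gamma(c)}$ has a unit in position~$c$. If it has a non-zero entry in position $c'$, then $c'-c$ is an integral combination of the entries of~$\mathbf{a}_v$. By linear independence, this forces first $c'\in A_\nu$ and then $c'=c$, because no entry of $\mathbf{a}_v$ lies in $\Sigma_\nu$.

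So the vectors $\mathbf{o}_{\gamma(c)}$, for $c\in A'$, restricted to the positions in $A'$, form a triangular matrix with units on the diagonal. Hence they span a direct summand of rank $|A'|$.

(ii) For $\gamma\in q\Z_p$, the definition of $\psi_j$ gives
\[
\psi_j(w\tau^\gamma)=\sum_{\kappa\in Q\Z_p}\pi_j(\tau^\kappa)\,\mathbf{o}_{\gamma-\kappa}.
\]
We have $N\wedge N\subseteq(f\otimes f)R_q$, and $R_q$ lies in the closed $O$-span of the $\tau^\gamma$ with $\gamma\in q\Z_p$. As $q$ divides $Q$, it follows that $\psi_j(N\wedge N)$ lies in the $O$-span $L$ of the vectors $\mathbf{o}_\gamma$ with $\gamma\in q\Z_p$.

The rank of $L$ is at most the sum of the ranks of its projections to the modules $O^{A_\nu}$. If $v$ is free for $\nu$, we use the trivial bound $|A_\nu|$. Suppose that $v$ is bound for~$\nu$. The projection of $\mathbf{o}_\gamma$ vanishes unless $\gamma\in A_\nu-\Delta_v$. This set lies in the box obtained from $A_\nu$ by allowing $-1\le c_s\le p^k$ for the $q+1$ entries $s$ of~$\mathbf{a}_v$. The larger box has $(1+2p^{-k})^{q+1}|A_\nu|$ elements, and it is again equidistributed modulo~$q$. So the projection of $L$ has rank at most $(1+2p^{-k})^{q+1}|A_\nu|/q$. Summing over $\nu$ proves~(ii).
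\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $G=\Gamma/Y$ be the group given by the system of this section. For $\alpha=0$ we take the trivial subgroup. For $\alpha>0$, choose a power $q\ge p$ of $p$ with $1/q\le\alpha$, and then $\xi\in\{0,1\}^\N$ such that
\[
\alpha=\beta+\frac{1-\beta}{q},\qquad\text{where }\beta=\sum_{l\ge1}\xi(l)2^{-l}.
\]
Define $f$ and $N$ as above, choose $h\in H$ with image $f$ in $B$, and let $K=\langle x^q,h\rangle$. Then $N(K)=N$ by Lemma~\ref{lem:subgroups}. Since $\beta_k\to\beta$, both ranks in Lemma~\ref{lem:boxes} have the form $(\alpha+o(1))\,d_j$ as $j\to\infty$. For the finitely many indices $j$ to which that lemma does not apply, we use the trivial bounds $0$ and~$d_j$. Proposition~\ref{prop:density} now applies to all large $n$, and it shows that $\den_n(K)\to\alpha$ for each of the six series.
\end{proof}

\begin{thebibliography}{99}

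\bibitem{Ab94} A.\,G. Abercrombie, Subgroups and subrings of profinite rings, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{116} (1994), 209--222.

\bibitem{AbVi05} M. Ab\'ert and B. Vir\'ag, Dimension and randomness in groups acting on rooted trees, \emph{J. Amer. Math. Soc.} \textbf{18} (2005), 157--192.

\bibitem{BaSh97} Y. Barnea and A. Shalev, Hausdorff dimension, pro-$p$ groups, and Kac--Moody algebras, \emph{Trans. Amer. Math. Soc.} \textbf{349} (1997), 5073--5091.

\bibitem{DDMS} J.\,D. Dixon, M.\,P.\,F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, Cambridge, 1999.

\bibitem{FGU} J. Fari\~na-Asategui, O. Garaialde Oca\~na and J. Uria-Albizuri, On finitely generated Hausdorff spectra of groups acting on rooted trees, arXiv:2504.11948.

\bibitem{FM} J. Fari\~na-Asategui and J. Merladet Urig\"uen, Virtual retracts in groups acting on rooted trees, arXiv:2601.16869.

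\bibitem{HK} I. de las Heras and B. Klopsch, A pro-$p$ group with full normal Hausdorff spectra, \emph{Math. Nachr.} \textbf{295} (2022), 89--102.

\bibitem{HKT} I. de las Heras, B. Klopsch and A. Thillaisundaram, On the Hausdorff spectra of free pro-$p$ groups and certain $p$-adic analytic groups, arXiv:2505.16417.

\bibitem{HT1} I. de las Heras and A. Thillaisundaram, A pro-$2$ group with full normal Hausdorff spectra, \emph{J. Group Theory} \textbf{25} (2022), 867--885.

\bibitem{HT2} I. de las Heras and A. Thillaisundaram, The finitely generated Hausdorff spectra of a family of pro-$p$ groups, \emph{J. Algebra} \textbf{606} (2022), 266--297; arXiv:2106.12972.

\bibitem{Ke95} A.\,S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{KTZR} B. Klopsch, A. Thillaisundaram and A. Zugadi-Reizabal, Hausdorff dimensions in $p$-adic analytic groups, \emph{Israel J. Math.} \textbf{231} (2019), 1--23.

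\bibitem{Ne37} B.\,H. Neumann, Some remarks on infinite groups, \emph{J. London Math. Soc.} \textbf{12} (1937), 120--127.

\bibitem{Sh00} A. Shalev, Lie methods in the theory of pro-$p$ groups, in: \emph{New horizons in pro-$p$ groups}, Birkh\"auser, Boston, 2000, 1--54.

\end{thebibliography}

\end{document}
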